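\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\title{Shrinking a ball:\\ a short proof of the Keevash--Sudakov bound for spherical codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Sudakov proved Bukh's conjecture that a set of unit vectors in $\R^d$ with pairwise inner products in $[-1,-\beta]\cup A$, where $|A|=k$, has size $O_{k,\beta}(d^k)$. We give a self-contained proof of about one page, which iterates a single covering inequality. It uses no Ramsey theory, no graph theory, no orthogonal projections and no induction on $k$. It also applies to arbitrary subsets of the unit ball, and it gives a constant with better dependence on $k$.
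\end{abstract}

\section{Introduction}

A set $C$ of unit vectors in $\R^d$ is an \emph{$L$-spherical code} if $x\cdot y\in L$ for all distinct $x,y\in C$. The following theorem was conjectured by Bukh \cite{Bukh}.

\begin{theorem}[Keevash and Sudakov \cite{KS}]\label{thm:KS}
For every $k\ge0$ there is a function $f_k:(0,1)\to\R$ with the following property. If $0<\beta<1$, $A\subseteq\R$, $|A|=k$, and $C$ is a $([-1,-\beta]\cup A)$-spherical code in $\R^d$, then $|C|\le f_k(\beta)\,d^k$.
\end{theorem}

\paragraph{Previous work.}
Without the interval $[-1,-\beta]$, the bound $O(d^k)$ is due to Delsarte, Goethals and Seidel \cite{DGS}. Bukh \cite{Bukh} proved the case $k=1$ of Theorem~\ref{thm:KS}, with $f_1(\beta)=2^{O(\beta^{-2})}$.

The only proof of the general case that I know of is that of \cite{KS}, which also appears in the paper of Balla, Dr\"axler, Keevash and Sudakov \cite[Section 5.1]{BDKS}. It rests on six lemmas: the Delsarte--Goethals--Seidel bound, a multicolour Ramsey theorem, the bound for $[-1,-\beta]$-codes, Tur\'an's theorem, a formula for projecting along one vector, and a formula for projecting along a large monochromatic clique. These feed an induction on $k$ with three cases, the last of which is reduced to the other two. Keevash and Sudakov state that their argument gives $f_k(\beta)=2^{\beta^{-2^{O(k^2)}}}$.

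More is known in special cases. If $A$ consists of fixed numbers $0\le a_1<\dots<a_k<1$ and $d\to\infty$, then $|C|\le 2^k(k-1)!\,(1+a_1/\beta)d^k+o(d^k)$ \cite{BDKS}. Lepsveridze, Saatashvili and Zhao \cite{LSZ} have finer results for $k=1$. For equiangular lines, where $L=\{-\alpha,\alpha\}$, linear bounds that avoid Ramsey's theorem were found by Glazyrin and Yu \cite{GY} and by Balla \cite{Balla}.

\paragraph{What is new.}
The main contribution of this note is a simpler proof of Theorem~\ref{thm:KS}. The proof never uses that the points lie on a sphere, so it gives the following more general statement.

\begin{theorem}\label{thm:ball}
Let $k\ge0$, $0<\beta\le1$ and $K=54(k+1)$. Let $C$ be a subset of the closed unit ball of $\R^d$. Suppose that the distances between distinct points of $C$ take at most $k$ values smaller than $\sqrt{2+2\beta}$. Then
\[
|C|\le c_k(\beta)\,(d+2)^k,\qquad\text{where}\quad \log_2 c_k(\beta)=(K/\beta)^{2^{k+2}}.
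\]
\end{theorem}

For unit vectors, $\|x-y\|^2=2-2\,x\cdot y$, and this is smaller than $2+2\beta$ exactly when $x\cdot y>-\beta$. Since $d+2\le 3d$, Theorem~\ref{thm:ball} implies Theorem~\ref{thm:KS} with $f_k(\beta)=3^kc_k(\beta)$. This constant does not depend on $A$, so $A$ may vary with $d$. For $k\ge1$ and $\beta\le1/2$ it has the form $2^{\beta^{-2^{O(k)}}}$, with $k$ in place of the earlier $k^2$.

\paragraph{The idea.}
We shrink a ball to a point, moving its centre so as to keep many points of $C$ inside. Two points near the boundary of a ball of radius $R$ are nearly orthogonal, as seen from the centre, only if their distance is close to $\sqrt2R$. We show that shrinking the ball slightly costs a factor $4$, times a factor $d+2$ for each distance of $C$ close to $\sqrt2R$. As $R$ runs from $1$ to $0$, we pay once for each of the $k$ short distances. The long distances never come into play.

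\section{The proof}

It is enough to prove Theorem~\ref{thm:ball} for finite nonempty $C$. Put
\[
S=\bigl\{\tfrac12\|x-y\|^2:\ x,y\in C,\ x\ne y\bigr\}\subseteq(0,\infty).
\]
For $r>0$, let $m(r)$ be the largest number of points of $C$ in a closed ball of squared radius $r$, with any centre. For $r\le0$ put $m(r)=1$. Thus $m(1)=|C|$, and for every real $r$ and every $c\in\R^d$, at most $m(r)$ points $y\in C$ satisfy $\|y-c\|^2\le r$.

\begin{lemma}\label{lem}
Let $r,\eta\in(0,1]$, and let $T=\{s\in S:|s-r|<2\eta\}$. Then
\[
m(r)\le 4\,(d+2)^{|T|}\,m(r-\eta^2).
\]
\end{lemma}

\begin{proof}
Take a ball attaining $m(r)$, and move the origin to its centre. Consider the points near its boundary,
\[
X=\{x\in C:\ r-\eta^2<\|x\|^2\le r\}.
\]
For $x\in X$ define a function on $\R^d$ by
\[
p_x(y)=\prod_{s\in T}\bigl(\tfrac12\|x-y\|^2-s\bigr),
\]
where an empty product is $1$. Each factor is a linear combination of the $d+2$ functions $1,y_1,\dots,y_d,\|y\|^2$. Hence the span of the functions $p_x$ has a basis $\{p_b:b\in B\}$ with $B\subseteq X$ and $|B|\le(d+2)^{|T|}$.

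Let $y\in X\setminus B$. Since $p_y(y)\ne0$, some $b\in B$ has $p_b(y)\ne0$. Then $s=\frac12\|b-y\|^2$ lies in $S\setminus T$, so
\[
|b\cdot y|=\bigl|\tfrac12(\|b\|^2+\|y\|^2)-s\bigr|\ \ge\ |r-s|-\eta^2\ \ge\ 2\eta-\eta^2\ \ge\ \eta .
\]
As $\|b\|\le1$, one of the two choices of sign gives
\[
\|y\pm\eta b\|^2=\|y\|^2-2\eta\,|b\cdot y|+\eta^2\|b\|^2\le r-\eta^2 .
\]
So every point of $C$ in our ball either lies in $B$, or has squared distance at most $r-\eta^2$ from one of the points $0$ and $\pm\eta b$ $(b\in B)$. Therefore
\[
m(r)\le |B|+(2|B|+1)\,m(r-\eta^2)\le4(d+2)^{|T|}\,m(r-\eta^2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Let $D=S\cap(0,1+\beta)$, so that $|D|\le k$. Whenever $\eta\le\beta/2$, the set $T$ in Lemma~\ref{lem} is contained in $D$.

\medskip\noindent\emph{Choosing two step sizes.}
Let $g_0=\beta$ and $g_{i+1}=g_i^2/K$. There are at most $k$ differences between consecutive elements of $D$. So one of the $k+1$ disjoint intervals $(g_{i+1},g_i)$, $0\le i\le k$, contains none of them. For this $i$ put
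\[
\delta=g_i/3,\qquad \eps=\delta^2/6=(k+1)g_{i+1},
\]
and note that $2\eps\le\delta\le\beta/3$. The difference of any two elements of $D$ is a sum of at most $k$ consecutive differences. Hence
\begin{equation}\label{eq:gap}
s,s'\in D\ \text{ and }\ |s-s'|<3\delta\quad\Longrightarrow\quad |s-s'|\le\eps .
\end{equation}

\medskip\noindent\emph{Shrinking the ball.}
Start with $r=1$. As long as $r>0$, apply Lemma~\ref{lem} and replace $r$ by $r-\eta^2$, choosing $\eta$ as follows.
\begin{itemize}
\item If every $s\in D$ has $|s-r|\ge2\eps$, take $\eta=\eps$. Then $T$ is empty.
\item If some $s'\in D$ has $|s'-r|<2\eps$, take $\eta=\delta$. Every $s\in T$ then has $|s-s'|<2\delta+2\eps\le3\delta$. By \eqref{eq:gap} we get $|s-s'|\le\eps$, so $T\subseteq(r-3\eps,\,r+3\eps)$.
\end{itemize}
A step of the second kind lowers $r$ by $\delta^2=6\eps$. So the sets $T$ from different steps are disjoint subsets of $D$, and their sizes sum to at most $k$. Every step lowers $r$ by at least $\eps^2$, so within $\lceil\eps^{-2}\rceil$ steps we reach $r\le0$, where $m(r)=1$. Multiplying the inequalities from all the steps gives
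\[
|C|=m(1)\le4^{\lceil\eps^{-2}\rceil}(d+2)^k .
\]
Finally, $1\ge\eps\ge g_{k+1}=K(\beta/K)^{2^{k+1}}$, so $2\lceil\eps^{-2}\rceil\le4\eps^{-2}\le(K/\beta)^{2^{k+2}}$.
\end{proof}

\section{Remarks}

\paragraph{Where the saving comes from.}
The proof in \cite{KS} stays within the class of spherical codes. To keep the number of inner products small after a projection, it passes to points that all have the same inner product with one vector, or with every vector of a clique. Finding the clique requires Ramsey's theorem, and the continuum of values in $[-1,-\beta]$ requires a separate argument. Here only the centre of the ball moves. The points and their distances never change, so the inequality $|b\cdot y|\ge\eta$ is enough, and its two signs are treated alike.

\paragraph{Sources of the ingredients.}
The functions $p_x$ and the dimension count are the classical polynomial method for few-distance sets, due to Koornwinder \cite{Koo} and to Larman, Rogers and Seidel \cite{LRS}. Lowering a squared norm by a small step along a correlated vector is a standard device, familiar from the analysis of the perceptron algorithm. A gap between a scale and its square also plays a role in \cite{KS}, where it defines one of the three cases.

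\paragraph{Sharpness.}
The exponent $k$ is optimal: the normalised indicator vectors of the $k$-subsets of $\{1,\dots,d\}$ are $\binom dk$ unit vectors with at most $k$ distances. Theorem~\ref{thm:ball} fails for $\beta=0$, since the $2d$ vectors $\pm e_i$ determine no distance smaller than $\sqrt2$. The constant $c_k(\beta)$ has not been optimised. It does not improve on Bukh's constant for $k=1$, or on the asymptotic bound of \cite{BDKS} for fixed $A$.

\end{document}
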